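\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pth}{\pi_2^{\mathrm{th}}}
\newcommand{\dist}{\operatorname{dist}}

\title{Non-Injectivity of the Surface Signature\\ via Transgression and Fusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kapranov asked whether the signature of a smooth surface determines it up to translation and thin homotopy. We show that the answer is no in every $\R^d$ with $d\geq 3$: the kernel of the signature contains a free abelian group of rank $2^{\aleph_0}$. No other invariant can repair this, since smooth spheres admit no complete Borel invariant under thin homotopy, not even one with values in the orbits of a Polish group action. The examples are described by transgressing spheres to the loop group and comparing the pointwise product with fusion. They are told apart by a mapping degree whose coefficients are germs of functions.

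\medskip\noindent\textbf{MSC 2020}: Primary 53C29; secondary 53C08, 60L10, 03E15
\end{abstract}

\section{Introduction}

The signature of a path in $\R^d$ is the series of its iterated integrals. It does not change under translations, nor under \emph{thin} homotopies, those that sweep out no area. With the appropriate version of thinness, it is known to forget nothing else for the following classes of paths:
\begin{enumerate}[(i)]
\item piecewise regular paths \cite{Chen},
\item paths of bounded variation \cite{HL},
\item weakly geometric rough paths \cite{BGLY}.
\end{enumerate}
The corresponding statement for the holonomy of connections is due to Tlas \cite{Tlas}.

Kapranov \cite{Kap} defined a signature for surfaces, as the holonomy of a universal translation-invariant 2-connection. It is invariant under homotopies of rank at most two, again called thin. He asked whether it determines a smooth surface up to translation and thin homotopy \cite[Question 2.5.6]{Kap}. The analytic theory of this signature was developed in \cite{Lee,CDET}. The strongest result on the question that we know of is due to Bischoff and Lee \cite{BL}, who answered it affirmatively for piecewise linear surfaces. To our knowledge the smooth case has remained open.

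In this note we settle the smooth case in the negative. In any manifold of dimension at least three we construct smooth spheres $Z_x$, depending continuously on a sequence $x\in[0,1]^{\N}$, such that
\begin{equation}\label{eq:main}
Z_x \text{ is thinly homotopic to } Z_y
\quad\Longleftrightarrow\quad
x_i=y_i \text{ for all but finitely many } i .
\end{equation}
Every $Z_x$ has trivial holonomy for every 2-connection, abelian or not. In particular, in $\R^d$ it has trivial signature. By a theorem of Kechris and Louveau \cite{KL}, the equivalence \eqref{eq:main} also shows that no Borel substitute for the signature can classify surfaces.

Our description of the spheres has a parallel in Waldorf's construction of the string 2-group \cite{W12}. There, a gerbe over a Lie group is transgressed to a circle bundle over the loop group. This bundle has two products: the Mickelsson product \cite{Mic}, which covers pointwise multiplication, and the fusion product, which comes from cutting and regluing paths. Their compatibility drives the construction. It also implies that loops with disjoint supports do not interact, a property called disjoint commutativity in \cite{W17,LW}.

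We make a similar comparison for the \emph{universal} transgressed bundle, whose structure group is the group of thin homotopy classes of spheres. The outcome is a relation
\begin{equation}\label{eq:interchange}
[X+a+b]-[X+a]-[X+b]+[X]=0
\end{equation}
between thin homotopy classes, valid when the supports of $a$ and $b$ can be separated by finitely many cuts. By continuity, holonomies continue to satisfy \eqref{eq:interchange} when the supports interlace along a Cantor set. Our main observation is that thin homotopy classes do not, provided the Cantor set has positive measure.

Section \ref{sec:thin} fixes the definitions. In Section \ref{sec:trans} we build the universal bundle, and in Section \ref{sec:product} we prove \eqref{eq:interchange}. Section \ref{sec:degree} introduces the invariant that detects its failure: Brouwer's signed count of preimages, with each preimage labelled by the germ of the sheet through it. The two parts are combined in Section \ref{sec:construction}.

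Our obstruction applies to all piecewise $C^2$ homotopies, and hence to the smooth ones in Kapranov's question. It uses Sard's theorem, and we make no claim about homotopies that are only $C^1$ or Lipschitz.

\section{Thin Homotopy and Surface Holonomy}\label{sec:thin}

Let $I=[0,1]$, and let $M$ be a smooth manifold with base point $m$. In a vector space the base point is $0$. We only need closed surfaces.

\begin{definition}\label{def:thin}
A \emph{sphere} in $M$ is a smooth map $X\colon I^2\to M$ that equals $m$ near $\partial I^2$. A \emph{thin homotopy} from $X$ to $Y$ is a smooth map $H\colon I\times I^2\to M$ whose differential has rank at most two everywhere, such that $H(r,\cdot)=X$ for $r$ near $0$, $H(r,\cdot)=Y$ for $r$ near $1$, and $H=m$ near $I\times\partial I^2$.
\end{definition}

We write $[X]$ for the thin homotopy class of $X$. The classes form a group $\pth(M)$ under concatenation \cite{CP,MP}. In other conventions the boundary may move through a thin homotopy of paths, or the homotopy may be only piecewise smooth. The next notion includes these variants.

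\begin{definition}\label{def:weak}
A \emph{weak thin homotopy} from $X$ to $Y$ is a continuous map $H\colon I\times I^2\to M$ with $H(0,\cdot)=X$ and $H(1,\cdot)=Y$, together with a subdivision of the cube into a finite complex of convex polytopes, such that:
\begin{enumerate}[(i)]
\item on each polytope, $H$ is $C^2$ up to the boundary and has rank at most two;
\item on each polygon contained in $I\times\partial I^2$, it has rank at most one.
\end{enumerate}
\end{definition}

The homotopies we construct will be thin, and those we exclude will be weak thin. So the results hold for every convention between the two.

A \emph{smooth family} of spheres is a smooth map $\R\times I^2\to M$, $(\epsilon,q)\mapsto X_\epsilon(q)$, that equals $m$ for all $q$ in a fixed neighbourhood of $\partial I^2$.

\begin{definition}\label{def:invariant}
A \emph{continuous thin invariant} is a map $h$ from the set of spheres in $M$ to a Hausdorff space, such that $h$ is constant on thin homotopy classes and $\epsilon\mapsto h(X_\epsilon)$ is continuous for every smooth family.
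\end{definition}

Let $\delta\colon K\to G$ be a crossed module of finite-dimensional Lie groups. A \emph{2-connection} on $M$ consists of forms $A\in\Omega^1(M,\mathfrak g)$ and $B\in\Omega^2(M,\mathfrak k)$ with $\delta_*B=\mathrm dA+\frac12[A\wedge A]$. It assigns to each sphere a surface holonomy in $K$. We use one fact about it.

\begin{theorem}[\cite{SW}; see also \cite{FMP}]\label{th:holonomy}
The surface holonomy of a 2-connection is invariant under thin homotopy, depends smoothly on the parameter of a smooth family, and is trivial on the constant sphere.
\end{theorem}

The surface signature in $\R^d$ is the holonomy of a 2-connection with values in a pro-nilpotent crossed module \cite{Kap}. Each of its truncations is a holonomy as in Theorem \ref{th:holonomy}. Thus the signature is a continuous thin invariant.

\section{Transgression and Regression of Spheres}\label{sec:trans}

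Let $V$ be a finite-dimensional real vector space. We denote by $\Omega V$ the group, under pointwise addition, of smooth maps $I\to V$ that vanish near $0$ and $1$.

A \emph{path in $\Omega V$} is a smooth map $\gamma\colon I^2\to V$ with $\gamma(s,t)=0$ for $t$ near $0$ and $1$, uniformly in $s$. We regard $s$ as time. The path has \emph{sitting instants} if it is independent of $s$ near $s=0$ and near $s=1$. Such paths can be concatenated; we write $\gamma_2\star\gamma_1$ for the concatenation and $\overline\gamma$ for the reversed path. \emph{Transgression} is the identification of a sphere in $V$ with a path in $\Omega V$, with sitting instants, from $0$ to $0$.

Thin homotopies between paths with sitting instants from $\tau_0$ to $\tau_1$ are defined as in Definition \ref{def:thin}, with the boundary conditions
\[
H(r,s,t)=\tau_0(t)\ \text{ near } s=0,\qquad
H(r,s,t)=\tau_1(t)\ \text{ near } s=1,\qquad
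H=0\ \text{ near } t=0,1 .
\]
For a map $\varphi\colon I\to I$ we write $\gamma\circ\varphi$ for the path $(s,t)\mapsto\gamma(\varphi(s),t)$.

\begin{lemma}\label{lem:groupoid}
\begin{enumerate}[(a)]
\item Let $\gamma$ be a path in $\Omega V$. Let $\varphi,\psi\colon I\to I$ be smooth and constant near $0$ and near $1$, with $\varphi(0)=\psi(0)$ and $\varphi(1)=\psi(1)$. Then $\gamma\circ\varphi$ and $\gamma\circ\psi$ are thinly homotopic.
\item The thin homotopy classes of paths with sitting instants are the morphisms of a connected groupoid $\Pi$ with object set $\Omega V$.
\item The automorphism group $\pth(V)$ of the object $0$ is abelian.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a smooth $\kappa\colon I\to I$ that is $0$ near $0$ and $1$ near $1$. The homotopy
\[
H(r,s,t)=\gamma\big((1-\kappa(r))\varphi(s)+\kappa(r)\psi(s),\,t\big)
\]
factors through $I^2$ and so has rank at most two. This proves (a).

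Thin homotopies can be concatenated in the $r$-direction and in the $s$-direction. Hence thin homotopy is an equivalence relation compatible with $\star$. The two sides of each groupoid axiom are reparameterizations of a single path, and because of the sitting instants the reparameterizations can be chosen as in (a). The path $\kappa(s)\tau(t)$ joins $0$ to $\tau$. This proves (b).

Concatenation of spheres in the $t$-direction is a second product $\bullet$ on $\pth(V)$. The constant sphere is a unit for it, by the argument of (a) applied to $t$. We have $(X\star Y)\bullet(X'\star Y')=(X\bullet X')\star(Y\bullet Y')$, so (c) follows from the Eckmann--Hilton argument.
\end{proof}

We write $\pth(V)$ additively. Following the regression construction of \cite{W09,W12}, we use paths issuing from the base point to build a bundle. Its fibre over $\tau\in\Omega V$ is
\[
E_\tau:=\mathrm{Hom}_\Pi(0,\tau),
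\]
the set of discs bounded by $\tau$, modulo thin homotopy. This is a torsor over $\pth(V)$, which acts by precomposition. The bundle $E$ is the analogue of Mickelsson's circle bundle with universal coefficients.

A path $\gamma$ from $\tau_0$ to $\tau_1$ gives, by postcomposition, an equivariant bijection $T_\gamma\colon E_{\tau_0}\to E_{\tau_1}$. Two equivariant maps between torsors over an abelian group differ by a unique group element. So for two paths $\gamma,\gamma'$ with the same end points we may define $\langle\gamma,\gamma'\rangle\in\pth(V)$ by
\[
T_\gamma=T_{\gamma'}+\langle\gamma,\gamma'\rangle .
\]
This pairing obeys the \emph{fusion rule}
\begin{equation}\label{eq:fusion}
\langle\gamma_1,\gamma_2\rangle+\langle\gamma_2,\gamma_3\rangle=\langle\gamma_1,\gamma_3\rangle ,
\end{equation}
and $\langle X,Y\rangle=[X]-[Y]$ for spheres $X,Y$. Moreover, it can be computed piece by piece.

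\begin{lemma}\label{lem:cut}
Let $\gamma_1,\gamma_1'$ be paths from $\tau_0$ to $\tau_1$ and $\gamma_2,\gamma_2'$ paths from $\tau_1$ to $\tau_2$, all with sitting instants. Then
\[
\langle\gamma_2\star\gamma_1,\ \gamma_2'\star\gamma_1'\rangle=\langle\gamma_1,\gamma_1'\rangle+\langle\gamma_2,\gamma_2'\rangle .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:fusion}, the left hand side equals
\[
\langle\gamma_2\star\gamma_1,\ \gamma_2\star\gamma_1'\rangle+\langle\gamma_2\star\gamma_1',\ \gamma_2'\star\gamma_1'\rangle .
\]
The first term is $\langle\gamma_1,\gamma_1'\rangle$ because $T_{\gamma_2}$ is equivariant. The second is $\langle\gamma_2,\gamma_2'\rangle$ by definition.
\end{proof}

\section{The Pointwise Product}\label{sec:product}

Spheres in $V$ can also be added pointwise. For spheres $X,a,b$ we define the \emph{interchange defect}
\[
D(X;a,b):=[X+a+b]-[X+a]-[X+b]+[X]\in\pth(V).
\]
The same combination expresses the locality of functionals in field theory, where its vanishing is called the Hammerstein property \cite{BDLR}. The \emph{time support} of a sphere $a$ is the closure of $\{s\mid a(s,\cdot)\neq0\}$. It is a compact subset of $(0,1)$.

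\begin{proposition}\label{prop:interchange}
If $a$ and $b$ have disjoint time supports, then $D(X;a,b)=0$ for every sphere $X$.
\end{proposition}

\begin{proof}
Cover the two time supports by finite unions of open intervals whose closures are disjoint. The end points of these unions give a partition $0=s_0<\dots<s_l=1$ with two properties: $a$ and $b$ vanish at every $s_j$, and on each interval $[s_{j-1},s_j]$ at least one of them vanishes identically.

Choose smooth maps $\varphi_j\colon I\to[s_{j-1},s_j]$ that equal $s_{j-1}$ near $0$ and $s_j$ near $1$. For a sphere $Y$ put $Y^j:=Y\circ\varphi_j$. By Lemma \ref{lem:groupoid}\,(a) we have $[Y]=[Y^l\star\dots\star Y^1]$. The four spheres in $D(X;a,b)$ agree at every time $s_j$. Hence Lemma \ref{lem:cut} gives
\[
D(X;a,b)=\sum_{j=1}^l\Big(\big\langle (X+a+b)^j,(X+b)^j\big\rangle-\big\langle (X+a)^j,X^j\big\rangle\Big).
\]
If $b$ vanishes on the $j$-th interval, the two pairings in the $j$-th summand are equal. If $a$ vanishes there, both are zero.
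\end{proof}

We need this in a relative form, in which the time supports of $a$ and $b$ may meet.

\begin{proposition}\label{prop:relative}
If the time support of $a'-a$ is disjoint from that of $b$, then $D(X;a',b)=D(X;a,b)$.
\end{proposition}

\begin{proof}
Expanding the definitions, $D(X;a',b)-D(X;a,b)=D(X+a;\,a'-a,\,b)$. This vanishes by Proposition \ref{prop:interchange}.
\end{proof}

\section{The Germ Degree}\label{sec:degree}

In this section the target is $\R^3$. We denote by $p\colon\R^3\to\R^2$ the projection to the first two coordinates and by $z$ the third coordinate. For $\xi\in\R^2$, let $\mathcal A_\xi$ be the free abelian group on the set of germs at $\xi$ of continuous real functions. The generator that belongs to the germ of $g$ is written $\{g\}$. Note that $\{0\}$ is a generator and not the zero element.

Let $\Sigma$ be an oriented compact convex polygon, and let $X\colon\Sigma\to\R^3$ be a $C^2$ map. We call $\xi$ \emph{generic} for $X$ if it is a regular value of $pX$ and does not lie in $pX(\partial\Sigma)$. Almost every $\xi$ is generic. A generic $\xi$ has finitely many preimages $q$ under $pX$. Near each of them $pX$ is a local diffeomorphism, with a sign $\operatorname{sgn}(q)$, and $zX=g_q\circ pX$ for a unique germ $g_q$ at $\xi$. In other words, the sheet through $q$ is the graph of $g_q$.

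\begin{definition}
The \emph{germ degree} of $X$ at a generic point $\xi$ is
\[
N_X(\xi):=\sum_{q\in(pX)^{-1}(\xi)}\operatorname{sgn}(q)\,\{g_q\}\in\mathcal A_\xi .
\]
\end{definition}

Identities between germ degrees are understood to hold for almost every $\xi$. The germ degree is additive under subdivision of $\Sigma$, and changes sign with the orientation. It vanishes if $X$ has rank at most one, since generic points then have no preimages. For spheres,
\begin{equation}\label{eq:additive}
N_{X\star Y}=N_X+N_Y\quad\text{and}\quad N_{\overline X}=-N_X .
\end{equation}

\begin{lemma}\label{lem:stokes}
Let $Q\subset\R^3$ be a compact convex three-dimensional polytope. Let $F\colon Q\to\R^3$ be $C^2$ up to the boundary and of rank at most two on $Q$. Then
\[
\sum_\Sigma N_{F|_\Sigma}=0,
\]
where $\Sigma$ runs over the two-dimensional faces of $Q$ with their boundary orientations.
\end{lemma}

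\begin{proof}
By Sard's theorem \cite{Sard}, the critical values of a $C^2$ map from an open subset of $\R^3$ to $\R^2$ form a null set. So almost every $\xi$ is a regular value of $pF$ and is generic for all faces. Fix such a point. Then $L:=(pF)^{-1}(\xi)$ is a compact one-dimensional manifold with boundary $L\cap\partial Q$. It avoids the edges of $Q$ and is transverse to the faces.

Let $q\in L$. Choose an affine function $u$ with $u(q)=0$ such that $(pF,u)$ is a chart near $q$. If $q$ lies on a face, we take $u$ to vanish on that face and to be non-negative on $Q$; this is possible by transversality. In this chart, a neighbourhood of $q$ in $Q$ is a product $U\times J$, where $U$ is a disc around $\xi$ and $J$ is an open or half-open interval. On it,
\[
F(\zeta,u)=(\zeta,\,f(\zeta,u))
\]
for some function $f$. The rank of $F$ is three wherever $\partial f/\partial u\neq0$. Therefore $f$ does not depend on $u$, and
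\[
zF=g\circ pF\quad\text{on }U\times J
\]
for a function $g$ on $U$.

The germ of $g$ at $\xi$ is determined by $q$, because $pF$ maps every neighbourhood of $q$ in $Q$ onto a neighbourhood of $\xi$. The same $g$ serves for all points of $L$ near $q$. Thus the germ is constant on each component of $L$. At a boundary point of $L$ it is the germ $g_q$ that enters the germ degree of the face containing $q$.

The components of $L$ are circles and arcs. The two ends of an arc have opposite signs, as in the usual proof of the invariance of the degree \cite[\S5, Lemma 1]{Mil}. Since they carry the same germ, their contributions cancel.
\end{proof}

Summing over polytopes, we obtain:

\begin{theorem}\label{th:degree}
If there is a weak thin homotopy between two spheres $X$ and $Y$ in $\R^3$, then $N_X=N_Y$ almost everywhere.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:stokes} to each three-dimensional polytope of the subdivision and add the results. Interior faces occur twice, with opposite orientations. Faces in $I\times\partial I^2$ contribute nothing, since the rank there is at most one. The remaining faces contribute $N_Y-N_X$.
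\end{proof}

The proof applies equally when $X$ and $Y$ are only piecewise $C^2$. Hence the conclusion also holds for finite chains of weak thin homotopies.

\section{The Construction of Invisible Spheres}\label{sec:construction}

We fix a compact, nowhere dense set $C\subset[\frac13,\frac23]$ of positive Lebesgue measure. First we choose bump functions that accumulate at every point of $C$.

Put $\delta_1=\frac1{12}$. Given $\delta_j>0$, let $O_j:=\{s\mid 0<\dist(s,C)<\delta_j\}$. As $C$ is compact and nowhere dense, there is a finite set $S_j\subset O_j$ such that every point of $C$ lies within $\delta_j$ of $S_j$. Choose a smooth function $\phi_j\geq0$ that is positive on $S_j$ and has compact support $K_j\subset O_j$. Rescale it so that
\begin{equation}\label{eq:norm}
\|\phi_j\|_{C^j}\leq(2j)^{-j},
\end{equation}
and put $\delta_{j+1}:=\frac12\dist(K_j,C)$. Then $\delta_{j+1}<\frac12\delta_j$, and the sets $K_j$ are pairwise disjoint and disjoint from $C$. They accumulate only at $C$.

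For $x=(x_i)_{i\geq1}\in[0,1]^{\N}$ we define
\[
\alpha_x:=\sum_{i\geq1}x_i\,\phi_{2i-1}
\quad\text{and}\quad
\beta:=\sum_{i\geq1}\phi_{2i}.
\]
By \eqref{eq:norm}, the series converge in every $C^k$-norm, uniformly in $x$. So these are smooth functions with compact support in $(\frac14,\frac34)$, and $x\mapsto\alpha_x$ is continuous from the product topology to the $C^\infty$-topology. We write $x\sim y$ if $x_i=y_i$ for all but finitely many $i$.

\begin{lemma}\label{lem:germs}
Let $c\in C$.
\begin{enumerate}[(a)]
\item Every neighbourhood of $c$ contains a point at which $\beta>0$ and all the $\alpha_x$ vanish.
\item The germs of $\alpha_x$ and $\alpha_y$ at $c$ agree if and only if $x\sim y$.
\item If $x\sim y$, the supports of $\alpha_x-\alpha_y$ and $\beta$ are disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Every neighbourhood of $c$ meets $S_j$ for all large $j$. On $S_j$ the function $\phi_j$ is positive and all the others vanish. This gives (a) and the ``only if'' part of (b).

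If $x\sim y$, then $\alpha_x-\alpha_y$ is supported in finitely many of the sets $K_{2i-1}$. These miss $C\cup\bigcup_iK_{2i}$, a closed set that contains both $c$ and the support of $\beta$. This gives the rest.
\end{proof}

Next we place these functions on a flat sphere. Let $\eta,\chi\colon I\to[0,1]$ be smooth, where $\eta$ vanishes near $0$ and $1$ and equals $1$ on $[\frac15,\frac45]$, while $\chi$ has support in $(\frac14,\frac34)$ and equals $1$ on $[\frac13,\frac23]$. Define spheres in $\R^3$ by
\[
P(s,t):=\eta(s)\eta(t)\,(s,t,0),\qquad
a_x(s,t):=(0,0,\alpha_x(s)\chi(t)),\qquad
b(s,t):=(0,0,\beta(s)\chi(t)).
\]
Our examples are the concatenations
\begin{equation}\label{eq:Z}
Z_x:=\big((P+a_x+b)\star\overline{(P+a_x)}\big)\star\big(P\star\overline{(P+b)}\big).
\end{equation}
They depend continuously on $x$, and $[Z_x]=D(P;a_x,b)$. In particular $[Z_0]=0$.

\begin{lemma}\label{lem:degreeZ}
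For almost every $\xi\in C\times(\frac13,\frac23)$ we have
\[
N_{Z_x}(\xi)=\{\alpha_x+\beta\}-\{\alpha_x\}-\{\beta\}+\{0\},
\]
where $\alpha_x$ and $\beta$ are regarded as functions of the first coordinate of $\R^2$.
\end{lemma}

\begin{proof}
Let $f$ be a smooth function with compact support in $(\frac14,\frac34)^2$, and put $Y:=P+(0,0,f)$. Then $pY=pP$, and this map is the identity on $[\frac15,\frac45]^2$. A generic point $\xi\in(\frac14,\frac34)^2$ is therefore its own preimage, with sign $+1$ and germ $f$. Any other preimage lies outside $[\frac15,\frac45]^2$, where $Y=P$. Hence
\[
N_Y(\xi)-N_P(\xi)=\{f\}-\{0\}.
\]
Apply this to the four spheres in \eqref{eq:Z}, use \eqref{eq:additive}, and note that $\chi=1$ on $(\frac13,\frac23)$.
\end{proof}

Now let $M$ be any manifold of dimension $d\geq3$. We identify a neighbourhood of its base point with $\R^d\supset\R^3$, and so regard the $Z_x$ as spheres in $M$. They all lie in one compact subset of the chart. Choose a smooth map $\rho\colon M\to\R^3$ that agrees on this subset with the projection to the first three coordinates. Composition with $\rho$ fixes each $Z_x$ and takes weak thin homotopies in $M$ to weak thin homotopies in $\R^3$.

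\begin{theorem}\label{th:main}
For $x,y\in[0,1]^{\N}$ the following are equivalent:
\begin{enumerate}[(i)]
\item $x\sim y$;
\item there is a thin homotopy in $M$ from $Z_x$ to $Z_y$;
\item there is a weak thin homotopy in $M$ from $Z_x$ to $Z_y$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). By Lemma \ref{lem:germs}\,(c) and Proposition \ref{prop:relative} we have $D(P;a_x,b)=D(P;a_y,b)$. So there is a thin homotopy inside $\R^3$, which proves (ii). Clearly (ii) implies (iii).

Assume (iii). After composing with $\rho$, Theorem \ref{th:degree} gives $N_{Z_x}=N_{Z_y}$ almost everywhere. The set $C\times(\frac13,\frac23)$ has positive measure. By Lemma \ref{lem:degreeZ} it contains a point $\xi$ at which
\[
\{\alpha_x+\beta\}+\{\alpha_y\}=\{\alpha_y+\beta\}+\{\alpha_x\}\quad\text{in }\mathcal A_\xi .
\]
The generator $\{\alpha_x+\beta\}$ must occur on the right hand side. It differs from $\{\alpha_x\}$ by Lemma \ref{lem:germs}\,(a), so it equals $\{\alpha_y+\beta\}$. Thus $\alpha_x$ and $\alpha_y$ have the same germ at a point of $C$, and Lemma \ref{lem:germs}\,(b) gives (i).
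\end{proof}

No holonomy sees the difference between these spheres.

\begin{theorem}\label{th:invisible}
Every continuous thin invariant takes the same value on each $Z_x$ as on the constant sphere. In particular, $Z_x$ has trivial holonomy for every 2-connection on $M$, and trivial signature if $M=\R^d$.
\end{theorem}

\begin{proof}
Choose a smooth $\theta\colon\R\to[0,1]$ with $\theta(0)=1$ and support in $[-1,1]$. Define $x(\epsilon)_i:=\theta(i\epsilon)\,x_i$. The $k$-th derivative of $\epsilon\mapsto\theta(i\epsilon)$ is bounded by a constant times $i^k$. By \eqref{eq:norm}, the series for $\alpha_{x(\epsilon)}(s)$ therefore converges uniformly together with all its derivatives in $(\epsilon,s)$. So $Z_{x(\epsilon)}$ is a smooth family.

For $\epsilon\neq0$ we have $x(\epsilon)\sim0$, and hence $[Z_{x(\epsilon)}]=[Z_0]=0$ by Theorem \ref{th:main}. A continuous map from $\R$ to a Hausdorff space that is constant on $\R\setminus\{0\}$ is constant. Since $x(0)=x$, the first claim follows. The second follows from Theorem \ref{th:holonomy}.
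\end{proof}

We draw two conclusions. The first is the answer to Kapranov's question.

\begin{theorem}\label{th:kapranov}
For $d\geq3$, the surface signature does not determine smooth surfaces in $\R^d$ up to translation and thin homotopy. Its kernel in $\pth(\R^d)$ contains a free abelian group of rank $2^{\aleph_0}$. No non-zero element of this subgroup is weakly thinly homotopic to a constant map.
\end{theorem}

\begin{proof}
For $\lambda\in(0,1]$ let $Z_\lambda$ be the sphere of the constant sequence $(\lambda,\lambda,\dots)$, and put $\alpha:=\alpha_{(1,1,\dots)}$. Let $W$ be a concatenation of the spheres $Z_\lambda$ and their reverses that represents a finite sum $\sum n_\lambda[Z_\lambda]$. As in the proof of Theorem \ref{th:invisible}, we can deform all factors of $W$ at once, in a smooth family whose other members are thinly null-homotopic. So $W$ has trivial signature.

By \eqref{eq:additive} and Lemma \ref{lem:degreeZ},
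\[
N_W(\xi)=\sum_\lambda n_\lambda\big(\{\lambda\alpha+\beta\}-\{\lambda\alpha\}-\{\beta\}+\{0\}\big)
\]
for almost every $\xi\in C\times(\frac13,\frac23)$. By Lemma \ref{lem:germs}, the generators $\{\mu\alpha+\beta\}$ with $\mu\in[0,1]$ are pairwise distinct, and differ from all the generators $\{\nu\alpha\}$ with $\nu\in[0,1]$. So for $\lambda>0$ the coefficient of $\{\lambda\alpha+\beta\}$ in $N_W(\xi)$ is $n_\lambda$. Constant maps have germ degree zero. By Theorem \ref{th:degree}, a weak thin homotopy from $W$ to a constant map therefore forces all $n_\lambda$ to vanish.
\end{proof}

The bound on $d$ is optimal for spheres, since every homotopy in $\R^2$ has rank at most two.

The second conclusion concerns invariants that need not be continuous. The relation $\sim$ on $[0,1]^{\N}$ is the relation $E_1$ of descriptive set theory. We use the following result.

\begin{theorem}[{\cite[Theorem 4.2]{KL}}]\label{th:KL}
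Let a Polish group act in a Borel way on a standard Borel space $S$. There is no Borel map $f\colon[0,1]^{\N}\to S$ such that $f(x)$ and $f(y)$ lie in the same orbit precisely when $x\sim y$.
\end{theorem}

We give the set of spheres in $M$ the Borel structure of the $C^\infty$-topology.

\begin{theorem}\label{th:borel}
Let $\dim M\geq3$, and let a Polish group act in a Borel way on a standard Borel space $S$. There is no Borel map $h$ from the spheres in $M$ to $S$ such that $h(X)$ and $h(Y)$ lie in the same orbit precisely when $X$ and $Y$ are thinly homotopic. The same holds for weak thin homotopy.
\end{theorem}

\begin{proof}
The map $x\mapsto Z_x$ is continuous. By Theorem \ref{th:main}, the map $f(x):=h(Z_x)$ would contradict Theorem \ref{th:KL}.
\end{proof}

Taking the trivial group, no sequence of Borel real-valued functions classifies spheres up to thin homotopy. This is in contrast to paths, for which the iterated integrals form such a sequence.

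\begin{remark}
The same proofs work for $n$-dimensional spheres and homotopies of rank at most $n$, for every $n\geq2$ and $\dim M\geq n+1$. One lets $t$ range over $I^{n-1}$, replaces $\eta(t)$ and $\chi(t)$ by products over the coordinates of $t$, and takes $p\colon\R^{n+1}\to\R^n$. Sard's theorem for maps $\R^{n+1}\to\R^n$ again requires only two derivatives. The commutativity in Lemma \ref{lem:groupoid}\,(c) is the one step that fails for $n=1$.
\end{remark}

\begin{thebibliography}{BGLY16}

\bibitem[BDLR18]{BDLR} C. Brouder, N. V. Dang, C. Laurent-Gengoux and K. Rejzner, Properties of field functionals and characterization of local functionals, \emph{J. Math. Phys.} 59 (2018), 023508.

\bibitem[BGLY16]{BGLY} H. Boedihardjo, X. Geng, T. Lyons and D. Yang, The signature of a rough path: uniqueness, \emph{Adv. Math.} 293 (2016), 720--737.

\bibitem[BL25]{BL} F. Bischoff and D. Lee, Thin homotopy and the signature of piecewise linear surfaces, preprint (2025).

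\bibitem[CDET24]{CDET} I. Chevyrev, J. Diehl, K. Ebrahimi-Fard and N. Tapia, A multiplicative surface signature through its Magnus expansion, preprint (2024).

\bibitem[Che58]{Chen} K.-T. Chen, Integration of paths -- a faithful representation of paths by noncommutative formal power series, \emph{Trans. Amer. Math. Soc.} 89 (1958), 395--407.

\bibitem[CP98]{CP} A. Caetano and R. Picken, On a family of topological invariants similar to homotopy groups, \emph{Rend. Istit. Mat. Univ. Trieste} 30 (1998), 81--90.

\bibitem[FMP10]{FMP} J. Faria Martins and R. Picken, On two-dimensional holonomy, \emph{Trans. Amer. Math. Soc.} 362 (2010), 5657--5695.

\bibitem[HL10]{HL} B. Hambly and T. Lyons, Uniqueness for the signature of a path of bounded variation and the reduced path group, \emph{Ann. of Math.} 171 (2010), 109--167.

\bibitem[Kap15]{Kap} M. Kapranov, Membranes and higher groupoids, arXiv:1502.06166.

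\bibitem[KL97]{KL} A. S. Kechris and A. Louveau, The classification of hypersmooth Borel equivalence relations, \emph{J. Amer. Math. Soc.} 10 (1997), 215--242.

\bibitem[Lee24]{Lee} D. Lee, The surface signature and rough surfaces, preprint (2024).

\bibitem[LW23]{LW} M. Ludewig and K. Waldorf, Lie 2-groups from loop group extensions, arXiv:2303.13176.

\bibitem[Mic87]{Mic} J. Mickelsson, Kac-Moody groups, topology of the Dirac determinant bundle, and fermionization, \emph{Comm. Math. Phys.} 110 (1987), 173--183.

\bibitem[Mil65]{Mil} J. Milnor, \emph{Topology from the Differentiable Viewpoint}, University Press of Virginia, 1965.

\bibitem[MP02]{MP} M. Mackaay and R. Picken, Holonomy and parallel transport for abelian gerbes, \emph{Adv. Math.} 170 (2002), 287--339.

\bibitem[Sar42]{Sard} A. Sard, The measure of the critical values of differentiable maps, \emph{Bull. Amer. Math. Soc.} 48 (1942), 883--890.

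\bibitem[SW11]{SW} U. Schreiber and K. Waldorf, Smooth functors vs. differential forms, \emph{Homology Homotopy Appl.} 13 (2011), 143--203.

\bibitem[Tla16]{Tlas} T. Tlas, On the holonomic equivalence of two curves, \emph{Internat. J. Math.} 27 (2016).

\bibitem[Wal12a]{W09} K. Waldorf, Transgression to loop spaces and its inverse, I: Diffeological bundles and fusion maps, \emph{Cah. Topol. G\'eom. Diff\'er. Cat\'eg.} 53 (2012), 162--210.

\bibitem[Wal12b]{W12} K. Waldorf, A construction of string 2-group models using a transgression-regression technique, \emph{Contemp. Math.} 584 (2012), 99--115.

\bibitem[Wal17]{W17} K. Waldorf, Transgressive loop group extensions, \emph{Math. Z.} 286 (2017), 325--360.

\end{thebibliography}

\end{document}
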